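\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\polygon}{\mathcal{P}}
\newcommand{\guardset}{\mathcal{G}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rect}{rect}

\title{Guarding Orthogonal Polygons with Holes by $\floor{(n+h)/4}$ Vertex Guards}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study how many vertex guards are needed for an orthogonal polygon with $n$ vertices and $h$ holes. In the 1980s, Shermer conjectured that $\floor{(n+h)/4}$ always suffice.

We prove this conjecture. Our bound holds even under the more restrictive rectangular visibility ($r$-visibility), and the guards can be computed in polynomial time. It is tight in both visibility models whenever $n\ge 7h$. As a consequence, $\floor{(5n-4)/16}$ vertex guards suffice for any number of holes, which improves the bound $\floor{(17n-8)/52}$ of Michael and Pinciu. The proof rests on a convex quadrangulation in which every diagonal belongs to its own reflex vertex.
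\end{abstract}

\section{Introduction}

The \textsc{Art Gallery Problem} asks for a small set of guards that together see a polygonal region. Floor plans of buildings are naturally modeled as orthogonal polygons with holes, and their vertices are natural places to mount sensors. Fekete, Kobbe, Krupke, Mitchell, Rieck, and Scheffer~\cite{offices} recently considered this setting under $r$-visibility. For office-like polygons, they determined how far apart the guards can always be kept.

The corresponding worst-case question for the \emph{number} of guards is much older and has remained unanswered. Without holes, $\floor{n/4}$ vertex guards suffice for an orthogonal polygon with $n$ vertices~\cite{kkk}. A hole can be removed by a cut that adds two vertices, which leads to the bound $\floor{(n+2h)/4}$ for $h$ holes~\cite{orourke}. Shermer conjectured that a hole costs only half as much, i.e., that $\floor{(n+h)/4}$ vertex guards suffice; see~\cite{orourke,urrutia}. In this paper, we prove his conjecture.

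\subsection{Our contributions}
All results concern vertex guards in orthogonal polygons with $h$ holes and $n$ vertices in total.

\begin{itemize}
\item We give a polynomial-time algorithm that computes a guard set of size at most $\floor{(n+h)/4}$ under $r$-visibility. This proves Shermer's conjecture and determines the exact worst case for all $n\ge 7h$; see \cref{thm:main}.
\item For any number of holes, $\floor{(5n-4)/16}$ guards suffice. Moreover, Hoffmann's conjectured bound of $\floor{2n/7}$ holds whenever $h\le n/7$; see \cref{cor:n}.
\item Every orthogonal polygon in general position has a convex quadrangulation with one diagonal per reflex vertex in which the bounding box of each quadrilateral lies in the polygon; see \cref{thm:quad}.
\end{itemize}

\subsection{Previous work}
We refer to O'Rourke~\cite{orourke} and Urrutia~\cite{urrutia} for background on art gallery theorems. Kahn, Klawe, and Kleitman~\cite{kkk} showed that orthogonal polygons can be partitioned by diagonals into convex quadrilaterals; see also Lubiw~\cite{lubiw}. For hole-free polygons, they derived the bound $\floor{n/4}$ by a coloring argument. Hoffmann~\cite{hoffmann} extended this bound to polygons with holes, provided that guards may stand at arbitrary points.

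Vertex guards behave differently. Hoffmann found polygons that require $\floor{2n/7}$ of them and conjectured that this number always suffices; see~\cite{urrutia}. Shermer's conjecture was proved for $h\le 2$ by Aggarwal~\cite{aggarwal}, and by \.Zyli\'nski~\cite{zylinski} for polygons with a quadrangulation whose dual graph is a cactus. Independently of $h$, Hoffmann and Kriegel~\cite{hk} obtained the bound $\floor{n/3}$, which Michael and Pinciu~\cite{mp} lowered to $\floor{(17n-8)/52}$. To our knowledge, this bound and $\floor{(n+2h)/4}$ were the best general ones, even for straight-line visibility.

Recent work on $r$-visibility gives tight worst-case bounds for dispersed guards~\cite{offices,rs} and for guards with uncertain positions in hole-free polyominoes~\cite{restless}.

Our proof borrows several ideas. The sweep in \cref{sec:quad} is related to the neighboring edges of~\cite{kkk}. Alternating vertex signs are used in~\cite{mp}, and our straights and bends are the balanced and skewed quadrilaterals from the proof of Aggarwal's theorem~\cite{aggarwal,orourke}. Induction on a linear potential is a standard tool for hitting sets; see, e.g., \cite{cm}.

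\subsection{Preliminaries and first observations}
An \emph{orthogonal polygon} $\polygon$ with $h$ holes is a compact connected region bounded by $h+1$ disjoint simple closed curves whose edges are alternately horizontal and vertical. Convex vertices outnumber reflex vertices by four on the outer curve, and the reverse holds on each hole. Hence, $\polygon$ has
\[ r=n/2+2h-2 \]
reflex vertices. We write $\rect(\cdot)$ for the axis-parallel bounding box. Two points $p,p'$ are \emph{$r$-visible} if $\rect(p,p')\subseteq\polygon$; this implies straight-line visibility. A \emph{guard set} is a set of vertices such that every point of $\polygon$ is visible from one of them.

Traverse each boundary curve with $\polygon$ on the left. A vertex is \emph{positive} if it is reached along a horizontal edge, and \emph{negative} otherwise. Signs alternate along the boundary, and a reflection in a coordinate axis swaps all of them. A horizontal edge is a \emph{floor} if $\polygon$ lies above it, and a \emph{ceiling} otherwise. The right end of a floor and the left end of a ceiling are positive.

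We say that $\polygon$ is in \emph{general position} if no two edges are collinear.

\begin{observation}\label{obs:general}
It suffices to prove upper bounds in terms of $n$ and $h$ for polygons in general position.
\end{observation}

\begin{proof}
By slightly shifting the edges, we obtain polygons $\polygon_1,\polygon_2,\dots$ in general position that converge to $\polygon$. After passing to a subsequence, their guard sets all correspond to the same set $\guardset$ of vertices of $\polygon$. An interior point $p$ of $\polygon$ lies in almost all $\polygon_i$, so some fixed $g\in\guardset$ sees it in infinitely many of them. As $\polygon$ is closed, $\rect(g,p)\subseteq\polygon$. The region seen by $\guardset$ is closed, so it is all of $\polygon$.
\end{proof}

Our algorithm only compares coordinates, so this perturbation can be done symbolically.

\section{Worst-case optimality}
Our main result is the following.

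\begin{theorem}\label{thm:main}
Every orthogonal polygon with $n$ vertices and $h$ holes has a guard set of size at most $\floor{(n+h)/4}$ under $r$-visibility, and such a set can be computed in polynomial time. For all $h\ge0$ and all even $n\ge\max\{4,7h\}$, this many vertex guards are sometimes necessary, even under straight-line visibility.
\end{theorem}

Every boundary curve has at least four vertices, so $h\le n/4-1$. This gives the first part of the next statement; the second is immediate.

\begin{corollary}\label{cor:n}
Every orthogonal polygon with $n$ vertices and $h$ holes can be guarded by $\floor{(5n-4)/16}$ vertex guards. If $h\le n/7$, then $\floor{2n/7}$ vertex guards suffice.
\end{corollary}

We begin with the lower bound. Tight examples go back to Shermer and Hoffmann~\cite{orourke,urrutia}; we include a construction only to make the range of parameters explicit.

\begin{figure}[htb]
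\centering
\begin{tikzpicture}[scale=.19]
\filldraw[fill=gray!25,even odd rule] (0,0)--(34,0)--(34,11)--(21,11)--(21,21)--(0,21)--cycle
 (1,3) rectangle (20,20) (23,1) rectangle (33,10);
\foreach \i/\x/\y/\s in {1/0.5/12/left,2/10/20.5/above,3/20.5/15/right,4/22.5/6/right,
 5/10/2.5/above,6/28/0.5/below,7/33.5/5/right,8/28/10.5/above}
 \fill[red] (\x,\y) circle (.3) node[\s,black] {$p_\i$};
\end{tikzpicture}
\caption{The polygon $\Theta$ has 14 vertices and two holes, and requires four vertex guards.}
\label{fig:theta}
\end{figure}

\begin{proof}[Proof of the lower bound in \cref{thm:main}]
Let $\Theta$ have the outer boundary $(0,0)$, $(34,0)$, $(34,11)$, $(21,11)$, $(21,21)$, $(0,21)$ and the holes $[1,20]\times[3,20]$ and $[23,33]\times[1,10]$; see \cref{fig:theta}. The table lists eight witness points and all vertices that see them along a straight line.
\[
\begin{array}{l|l}
p_1=(0.5,12)&(0,0),\ (1,3),\ (1,20),\ (0,21)\\
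p_2=(10,20.5)&(1,20),\ (0,21),\ (20,20),\ (21,21)\\
p_3=(20.5,15)&(20,20),\ (21,21),\ (21,11),\ (20,3)\\
p_4=(22.5,6)&(21,11),\ (20,3),\ (23,10),\ (23,1)\\
p_5=(10,2.5)&(0,0),\ (1,3),\ (20,3),\ (23,1)\\
p_6=(28,0.5)&(0,0),\ (1,3),\ (23,1),\ (33,1),\ (34,0)\\
p_7=(33.5,5)&(33,1),\ (34,0),\ (33,10),\ (34,11)\\
p_8=(28,10.5)&(33,10),\ (34,11),\ (23,10),\ (21,11)
\end{array}
\]
The witnesses $p_2$ and $p_7$ need two different guards, each of which sees only two witnesses. No vertex sees more than three, so four guards are necessary.

We use two further pieces. The square $[0,12]^2$ with the hole $[1,11]^2$ needs two guards for the witnesses $(0.5,6)$ and $(11.5,6)$. The unit square needs one guard for its center.

Take $k=\floor{h/2}$ copies of $\Theta$, one square with a hole if $h$ is odd, and as many unit squares as fit into a total of $n$ vertices. Place them on the $x$-axis with gaps of length $100$, and join consecutive pieces by corridors of height $1/10$ along the axis. This raises some bottom corners by $1/10$, which changes neither the number of vertices nor the witnesses they see within their piece. If two vertices are missing, append one more such corridor as a dead end.

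A segment that traverses a whole corridor has slope at most $1/1000$ in absolute value. Within an adjacent piece, it therefore stays below all witnesses. Thus, each piece needs its own guards, and their total number is at least $4k+\floor{(n-14k)/4}=\floor{(n+h)/4}$.
\end{proof}

\paragraph*{High-level idea of the upper bound}
In \cref{sec:quad}, we partition $\polygon$ into quadrilaterals that are $r$-visible from each of their vertices. It then suffices to select a vertex of every quadrilateral, which we do by induction in \cref{sec:hit}. The difficulty is that removing the quadrilaterals at a guard may disconnect the instance, and every new component raises the bound that induction provides. In our partition, however, each diagonal belongs to its own reflex vertex. This limits how densely the dual graph can turn and branch, so that local reductions remove all but two kinds of junctions. What remains is handled by an averaging argument.

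\section{Quadrangulations with one diagonal per reflex vertex}\label{sec:quad}

\begin{theorem}\label{thm:quad}
Let $\polygon$ be an orthogonal polygon in general position. We can assign to every reflex vertex $v$ a diagonal $d_v$ with endpoint $v$ such that the following holds.
\begin{enumerate}
\item The diagonals are distinct, do not cross, and join vertices of opposite signs.
\item They partition $\polygon$ into $n/2+h-1$ convex quadrilaterals.
\item Each of these quadrilaterals $Q$ satisfies $\rect(Q)\subseteq\polygon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend the horizontal edge at $v$ beyond $v$ until it hits a vertical edge $e_v$. By general position, it does not hit an endpoint of $e_v$. Sweep this closed extension vertically, away from the vertical edge at $v$, until it meets another horizontal edge $f$. This happens at the latest at the end of $e_v$. Let $R_v$ be the swept rectangle, let $u$ be the point of $f\cap R_v$ closest to $e_v$, and set $d_v=vu$.

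No horizontal edge meets $R_v$ strictly between its bottom and its top. A vertical edge that meets the interior of $R_v$ would thus also meet the interior of the extension, which is impossible. Hence, the interior of $R_v$ lies in the interior of $\polygon$. In particular, $\rect(d_v)\subseteq\polygon$.

By reflection, assume that the extension points to the right and is swept upwards. Then $v$ is the right end of a floor, so it is positive.

\begin{claim}\label{cl:sign}
The point $u$ is a negative vertex that lies strictly above and strictly to the right of $v$.
\end{claim}
\begin{claimproof}
If $u$ lies on $e_v$, then it is the upper end of $e_v$. This edge has $\polygon$ on its left and is traversed upwards, so $u$ is negative. Otherwise, $u$ is the right end of $f$. By general position, it does not lie vertically above $v$. Thus, a part of $f$ has the interior of $R_v$ directly below it, and $f$ is a ceiling. Again, $u$ is negative.
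\end{claimproof}

\begin{claim}\label{cl:cross}
For $v'\ne v$, the diagonals $d_v$ and $d_{v'}$ have no common interior point.
\end{claim}
\begin{claimproof}
Suppose that $p$ is such a point. The horizontal line through $p$ first meets the boundary at $x$-coordinates $\lambda$ to the left and $\rho$ to the right of $p$. The $x$-ranges $I$ of $R_v$ and $I'$ of $R_{v'}$ lie in $[\lambda,\rho]$, and each of $e_v,e_{v'}$ has $x$-coordinate $\lambda$ or $\rho$. By symmetry, we may assume that $I=[x(v),\rho]$, and that either $I'=[x(v'),\rho]\supseteq I$ or $I'=[\lambda,x(v')]$. In both cases, $I'\setminus I$ lies to the left of $I$, and $I\setminus I'$ lies to the right of $I'$.

Let $y$ be an endpoint of the common $y$-range of the two rectangles. At least one of the diagonals ends at height $y$. If only one does, then its endpoint lies on a horizontal edge and hence outside the other rectangle. Thus, $d_{v'}$ is strictly to the left of $d_v$ at height $y$. If both end there, then both endpoints lie on the same horizontal edge, by general position. The endpoint of $d_v$ is the rightmost point of this edge with $x$-coordinate at most $\rho$. Thus, $d_{v'}$ is weakly to the left of $d_v$.

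This holds for both choices of $y$, and the segments meet at $p$, strictly in between. Therefore, they have the same endpoints, and $v'=u$. But then $d_{v'}$ leaves $v'$ towards the lower left, so $v'$ is the left end of a ceiling and positive. This contradicts \cref{cl:sign}.
\end{claimproof}

This proves the first statement. By \cref{cl:sign}, $d_v$ splits the reflex angle at $v$ into two angles smaller than $180^\circ$. Hence, all faces of the partition are strictly convex polygons. By Euler's formula, their number $q$ satisfies $n-(n+r)+q=1-h$, so $q=n/2+h-1$. Together, the faces have $n+2r=4q$ sides. As signs alternate around each face, none is a triangle. Thus, all are quadrilaterals.

For the last statement, suppose that a vertex $z$ of a face $Q$ lies in the interior of $\rect(Q)$. Then the two sides of $Q$ at $z$ point into opposite open quadrants, say northeast and southwest. Near $z$, the face $Q$ contains one of the other two quadrants, say the northwestern one. Both sides are diagonals, so their bounding boxes lie in $\polygon$. Hence, $z$ is reflex, with the exterior to its southeast. But then $d_z$ points northwest into the interior of $Q$, a contradiction.

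So all vertices of $Q$ lie on the boundary of $\rect(Q)$. Consequently, $\rect(Q)$ consists of $Q$ and of one right triangle in $\rect(d)\subseteq\polygon$ for each diagonal $d$ that bounds $Q$.
\end{proof}

\section{Hitting all quadrilaterals}\label{sec:hit}
The rest of the argument is combinatorial. A \emph{quad} is a cyclically ordered set of four vertices, and its \emph{sides} are the pairs of consecutive vertices. Consider a finite set $K$ of quads in which every side belongs to one quad (a \emph{wall}) or to two quads (a \emph{joint}). Its \emph{dual graph} $K^*$ has a node for each quad and an edge for each joint. We call $K$ a \emph{system} if the following holds.

\begin{description}
\item[(S1)] $K^*$ is a simple plane graph. The counterclockwise order of the edges at a node agrees with the cyclic order of its quad, and the two quads of a joint traverse it in opposite directions.
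\item[(S2)] Vertices have signs, and every side has endpoints of opposite signs.
\item[(S3)] The quads and joints containing a vertex $u$ form disjoint paths in $K^*$, the \emph{fans} of $u$.
\item[(S4)] Every joint can be assigned to one of its endpoints such that no vertex receives two joints.
\end{description}

These properties are preserved when we delete quads. They are also preserved when we \emph{detach} a fan of $u$, i.e., replace $u$ by a new copy in all quads of this fan. The \emph{components} of $K$ are defined by regarding two quads as adjacent if they share a vertex; note that a joint is not required. If $K$ has $q$ quads, $m$ joints, and $c(K)$ components, then its \emph{potential} is
\[ \Phi(K)=3q-m+c(K). \]
A \emph{hitting set} contains a vertex of every quad.

\begin{theorem}\label{thm:hit}
Every system $K$ has a hitting set of size at most $\Phi(K)/4$, and such a set can be computed in polynomial time.
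\end{theorem}

\begin{proof}[Proof of the upper bound in \cref{thm:main}]
By \cref{obs:general}, we may assume general position. The quadrilaterals of \cref{thm:quad}, ordered counterclockwise, form a system: two convex faces share at most one side, every vertex lies on the boundary, and $d_v$ is assigned to $v$. Its potential is
\[ 3(n/2+h-1)-(n/2+2h-2)+1=n+h. \]
By the last part of \cref{thm:quad}, every hitting set is a guard set under $r$-visibility.
\end{proof}

It remains to prove \cref{thm:hit}. We first derive reduction rules, then determine the systems to which no rule applies, and finally treat those directly.

\subsection{Reduction rules}
For a vertex $u$, let $K-u$ arise by deleting all quads that contain $u$. Each of these quads has two sides that avoid $u$. We call them the \emph{outer sides} of $u$, and write $w(u)$ for the number of outer sides that are walls.

\begin{lemma}\label{lem:delete}
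Let $u$ be a vertex of a system $K$.
\begin{enumerate}
\item Every outer joint of $u$ leads to a quad of $K-u$.
\item $\Phi(K-u)\le\Phi(K)-1$.
\item If $c(K)=1$ and $u$ has only one fan, then $\Phi(K)-\Phi(K-u)=w(u)+2-c(K-u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both quads of an outer joint contain $u$. One endpoint $a$ of the joint has the sign opposite to that of $u$. Then $ua$ is a second joint between the same quads, contradicting (S1).

For the other statements, we may assume that $c(K)=1$. Let $u$ have $f$ fans with $d$ quads in total. We delete $d-f$ joints at $u$ and $2d-w(u)$ outer joints, so
\[ \Phi(K)-\Phi(K-u)=w(u)+f+1-c(K-u). \]
This gives the third statement. The outer sides in one fan form a walk through all vertices of this fan except $u$. Removing the walls from these $f$ walks leaves $w(u)+f$ pieces, each of which is a single vertex or a sequence of joints. By the first statement, each piece meets at most one component of $K-u$. As $c(K)=1$, each component of $K-u$ meets some piece. Hence, $c(K-u)\le w(u)+f$.
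\end{proof}

From now on, let $K$ be a counterexample to the bound in \cref{thm:hit} with the fewest quads. Then $c(K)=1$, because $\Phi$ is additive over components. A single quad has potential $4$, so $K$ has at least two quads.

\begin{lemma}\label{lem:connected}
The graph $K^*$ is connected, and each of its bridges has an endpoint of degree one.
\end{lemma}

\begin{proof}
Suppose that $K^*$ is disconnected. Join two of its components if they share a vertex. The resulting graph is connected; let $K_1$ be a leaf of a spanning tree, and let $K_2=K\setminus K_1$. Then $c(K_1)=c(K_2)=1$, the two systems share a vertex $u$, and
\[ \Phi(K)=\Phi(K_1)+\Phi(K_2)-1. \]
If some $\Phi(K_i)$ is not divisible by $4$, then the union of smallest hitting sets of $K_1$ and $K_2$ has size at most $\Phi(K)/4$. Otherwise, \cref{lem:delete} gives hitting sets of $K_i-u$ of size at most $\Phi(K_i)/4-1$. Together with $u$, they form a hitting set of size less than $\Phi(K)/4$.

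Now suppose that a bridge $uv$ separates $K$ into $K_1$ and $K_2$, each with at least two quads. Then
\[ \Phi(K)=\Phi(K_1)+\Phi(K_2)-2. \]
If neither $\Phi(K_i)$ is divisible by $4$, we again treat both parts separately. So let $\Phi(K_1)$ be divisible by $4$. Add the quad of $K_1$ at the bridge to $K_2$, and detach it at its two vertices other than $u$ and $v$. The resulting system is smaller than $K$ and has potential $\Phi(K_2)+2$. It thus has a hitting set of size at most $(\Phi(K_2)+2)/4$. We may assume that this set avoids the two new vertices, so it contains one of $u,v$, say $u$. Adding a hitting set of $K_1-u$ of size at most $\Phi(K_1)/4-1$ yields a total of at most $\Phi(K)/4$.
\end{proof}

As $K^*$ is connected, detaching fans changes neither the number of quads nor the potential, and it cannot make hitting sets smaller. We may therefore assume that \emph{every vertex has exactly one fan}.

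We distinguish five types of quads; see \cref{fig:types}. A \emph{leaf} has one joint, a \emph{straight} has two opposite joints, a \emph{bend} has two adjacent joints, a \emph{tee} has three joints, and a \emph{cross} has four. The \emph{middle} joint of a tee is the one opposite to its wall; the other two are its \emph{flanks}. Neighbors of a quad are always meant in $K^*$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \x/\t in {0/leaf,2/straight,4/bend,6/tee,8/cross}
 {\filldraw[fill=gray!25,dashed] (\x,0) rectangle (\x+1,1);
  \node[anchor=base] at (\x+.5,-.5) {\t};}
\draw[ultra thick] (1,0)--(0,0)--(0,1)--(1,1) (2,0)--(3,0) (2,1)--(3,1)
 (4,1)--(4,0)--(5,0) (6,0)--(7,0);
\end{tikzpicture}
\caption{The five types of quads. Walls are bold, and joints are dashed.}
\label{fig:types}
\end{figure}

A vertex $b$ \emph{dominates} a vertex $a$ if every quad containing $a$ also contains $b$. This holds if $a=b$, if two walls of a quad containing $b$ meet at $a$, or if $ab$ is the only joint at $a$. A quad $Q$ \emph{implies} another quad $Q'$ if every vertex of $Q$ is dominated by a vertex of $Q\cap Q'$.

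\begin{lemma}\label{lem:rules}
The system $K$ has the following properties.
\begin{description}
\item[(R1)] Every vertex $u$ satisfies $w(u)\le c(K-u)+1$.
\item[(R2)] Every quad that is implied by another quad is a cross.
\item[(R3)] Every bridge of $K^*$ joins a leaf and a cross.
\end{description}
\end{lemma}

\begin{proof}
If $u$ violates (R1), then $\Phi(K-u)\le\Phi(K)-4$ by \cref{lem:delete}. We can thus afford to add $u$ to a smallest hitting set of $K-u$.

Suppose that $Q$ implies a quad $Q'$ with $j\le3$ joints, and let $K'=K\setminus\{Q'\}$. Then $\Phi(K')=\Phi(K)+j+c(K')-4$. We always have $c(K')\le j$. For $j=3$, we even have $c(K')=1$, since the neighbor at the middle joint shares a vertex with each of the other two. Hence, $\Phi(K')\le\Phi(K)$. A hitting set of $K'$ contains a vertex of $Q$. Replacing it by a dominating vertex of $Q\cap Q'$ gives a hitting set of $K$. This proves (R2).

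A leaf implies its neighbor, so (R3) follows from (R2) and \cref{lem:connected}.
\end{proof}

To apply (R1), we bound $c(K-u)$ by two simple facts. First, outer joints of $u$ with a common vertex lead into the same component of $K-u$. Second, each component of $K-u$ is entered by at least two outer joints, unless it is entered by a bridge.

\subsection{Structure of a smallest counterexample}
We call bends, tees, and crosses \emph{junctions}. A \emph{cluster} is a component of the subgraph of $K^*$ induced by the junctions. The next lemma is the only place where we use (S4).

\begin{lemma}\label{lem:sparse}
A cluster with $t_2$ bends, $t_3$ tees, and $t_4$ crosses has at most $t_2+t_3$ edges.
\end{lemma}

\begin{proof}
Let the cluster have $\mu$ edges. Its quads have $J=2t_2+3t_3+4t_4-\mu$ distinct joints, and by (S4), these have at least $J$ distinct endpoints. We count the pairs of joints that are adjacent sides of a quad in the cluster. There are $t_2+2t_3+4t_4$ such pairs. At a vertex that lies in $k\ge1$ of the $J$ joints, at most $k-1$ pairs meet, because its fan is a path. Summing over all endpoints gives $t_2+2t_3+4t_4\le 2J-J$, i.e., $\mu\le t_2+t_3$.
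\end{proof}

By (R3), every neighbor of a bend or tee that lies outside its cluster is a straight.

\begin{lemma}\label{lem:end}
Let $X$ be a bend or tee with at most one neighbor in its cluster. Then $X$ is adjacent to a cross. If $X$ is a tee, then this cross lies at its middle joint.
\end{lemma}

\begin{proof}
Let $X$ be a bend with joints $ua$ and $ub$, where $ua$ leads to a straight. Then $u$ dominates $a$ and the fourth vertex of $X$. Hence, $X$ implies its neighbor at $ub$, which is a cross by (R2).

Let $X$ be a tee. If both flanks lead to straights, then the endpoints of its wall are dominated by the endpoints of its middle joint. Hence, $X$ implies its neighbor at the middle joint, and (R2) applies again. Otherwise, the middle joint and one flank lead to straights. The fan of their common vertex $u$ consists of $X$ and these two straights, so $u$ has three outer walls and three outer joints. By (R3), none of these joints is a bridge. Thus, $c(K-u)=1$, contradicting (R1).
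\end{proof}

These two lemmas leave only two kinds of clusters.
\begin{itemize}
\item A cluster that contains a cross $Y$ is a tree without further crosses, by \cref{lem:sparse}. By \cref{lem:end}, it is a star with center $Y$.
\item A cluster without a cross has minimum degree at least two, by \cref{lem:end}. By \cref{lem:sparse}, it is a cycle. We call it a \emph{ring}.
\end{itemize}

\begin{lemma}\label{lem:cross}
All neighbors of a cross are straights. In particular, $K$ has no leaves, and $K^*$ has no bridges.
\end{lemma}

\begin{proof}
Let $u$ be a vertex of a cross $Y$. Removing $Y$ from the fan of $u$ leaves two paths, which we call \emph{arms}. The two outer joints of $u$ in $Y$ share a vertex, so they lead into the same \emph{main} component of $K-u$.

Consider the arm that starts with the neighbor $X$ of $Y$ at a joint $uv$. An outer joint that contains $v$ also leads into the main component. We call all other outer joints of this arm \emph{far}. As the cluster of $Y$ is a star, \cref{lem:end} leaves the following cases.

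\begin{center}
\begin{tabular}{llcc}
type of $X$ & arm & outer walls & far joints\\\hline
straight & $X$ & 1 & 1\\
leaf & $X$ & 2 & 0\\
tee & $X$ and a straight & 2 & 1\\
bend whose joints meet at $u$ & $X$ and a straight & 3 & 1\\
bend whose joints meet at $v$ & $X$ & 1 & 0
\end{tabular}
\end{center}

Every far joint is a side of a straight, and hence not a bridge. Therefore, $c(K-u)\le2$. In the case of equality, both arms have a far joint, and these are the only joints that leave the second component $C_u$.

If a neighbor of $Y$ is a bend, let $u$ be the common vertex of its joints. Then $w(u)\ge4$, contradicting (R1). If a neighbor is a leaf, let $u$ be an endpoint of its joint. Then $w(u)\ge3$ and $c(K-u)=1$, which also contradicts (R1). This holds for all crosses, so by (R3), there are no leaves and no bridges.

Finally, suppose that the neighbor at $uv$ is a tee. Then $w(u),w(v)\ge3$. By (R1), equality holds, and both $C_u$ and $C_v$ exist. In particular, the other arm at each of $u$ and $v$ is a single straight. Let $U$ be the union of $C_u$, $C_v$, and the fans of $u$ and $v$. The side of $Y$ opposite to $uv$ leads into the main components of both $K-u$ and $K-v$, so it leaves $U$. No other joint does, because all far joints lead into $C_u$ or $C_v$. Thus, this side is a bridge, a contradiction.
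\end{proof}

We turn to rings. The edges of a ring are its \emph{ring joints}, and their endpoints are its \emph{ring vertices}. Each tee of a ring has one further joint, its \emph{stem}, which leads to a straight. By (S1), a ring is a simple closed curve in the plane, and each stem leaves it on one of its two sides.

\begin{lemma}\label{lem:ring}
Every quad of a ring is a tee whose stem is its middle joint. The stems of two consecutive tees contain different endpoints of their common joint, and leave the ring on opposite sides.
\end{lemma}

\begin{proof}
Let $u$ be a ring vertex. All inner nodes of a fan are junctions. Hence, the fan of $u$ consists of consecutive quads $Q_1,\dots,Q_k$ of the ring, where $k\ge2$, possibly extended by a straight at either end. By (S3) and \cref{lem:delete}, these quads are not the entire ring. The rest of the ring lies in one \emph{main} component of $K-u$.

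We call the pairs $(u,Q_1)$ and $(u,Q_k)$ the \emph{ends} of $u$. An end $(u,Q)$ is \emph{open} if $Q$ has a stem containing $u$, or if $Q$ is a bend. Let $u$ have $\beta$ open ends of the first kind and $\gamma$ of the second, and let $p=k-2$. The outer sides of $u$ are as follows.
\begin{itemize}
\item An open end of the first kind, together with the straight at its stem, contributes two walls, a ring joint, and one joint of the straight.
\item An open end of the second kind contributes a wall and a ring joint.
\item Any other end contributes a ring joint and a stem, which share a vertex.
\item Each of $Q_2,\dots,Q_{k-1}$ contributes two walls, or a wall and a stem.
\end{itemize}
Thus, $w(u)\ge2\beta+\gamma+p$, and at most $\beta+p$ outer joints do not lead into the main component. As there are no bridges, $c(K-u)\le1+\floor{(\beta+p)/2}$. Now (R1) gives
\begin{equation}\label{eq:ring}
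\beta+\gamma+\lceil(\beta+p)/2\rceil\le2 .
\end{equation}

\begin{claim}\label{cl:open}
The ring has no bends, and every ring vertex satisfies $\beta=1$.
\end{claim}
\begin{claimproof}
Suppose that both ends of $u$ are open. By \eqref{eq:ring}, we have $\beta=p=0$, so the fan of $u$ consists of two bends with a joint $uv$. The other joint of $Q_1$ contains $v$, and $v$ dominates both vertices of $Q_1$ that are not on this joint. Hence, $Q_1$ implies a quad of the ring, contradicting (R2). So every ring vertex has at most one open end, and at most half of all ends are open.

Now count the ends by their quads; $(u,Q)$ is an end precisely if $u$ lies in exactly one ring joint of $Q$. A tee with opposite ring joints occurs in four ends, two of which are open. A tee with adjacent ring joints occurs in two ends, one of which is open. A bend occurs in two ends, and both are open. Therefore, there is no bend, and exactly half of all ends are open.
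\end{claimproof}

\begin{claim}\label{cl:turn}
Every ring vertex satisfies $p=0$.
\end{claim}
\begin{claimproof}
Otherwise, \eqref{eq:ring} gives $p=1$. Say that the stem of $Q_1$ contains $u$, and let it lead to the straight $S$. As $w(u)\ge3$, (R1) shows that $K-u$ has a second component. Only the outer joint of $S$ and the stem of $Q_2$ can enter it, and neither is a bridge. Hence, $K^*$ has a path that starts with the stem of $Q_1$, ends with the stem of $Q_2$, and avoids the ring in between. So both stems leave the ring on the same side.

However, walk along the ring from $Q_1$ to $Q_2$, and say that $u$ is the left endpoint of their joint. The stem of $Q_1$ contains $u$, so it leaves to the left. Both ring joints of $Q_2$ contain $u$, so its stem leaves to the right. This is a contradiction.
\end{claimproof}

By \cref{cl:turn}, the ring joints of each tee are opposite, so its stem is its middle joint. For a ring joint $uv$, each of the two incident tees thus has a stem that contains $u$ or $v$. By \cref{cl:open}, one contains $u$ and the other contains $v$, so they leave on opposite sides.
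\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of \cref{thm:hit}]
By \cref{lem:cross,lem:ring}, the counterexample $K$ consists of $s$ straights, $x$ crosses, and $t$ tees, all tees lying on rings. It has $s+2x+3t/2$ joints, so
\[ \Phi(K)=2s+x+3t/2+1 . \]
We construct a random hitting set in three phases.

\subparagraph{Phase (1): Rings.}
Stems alternate between the two sides of a ring, so each ring has even length. Split it into pairs of consecutive tees. Independently for each pair, select one endpoint of its common joint uniformly at random. These $t/2$ vertices hit all tees. A stem is \emph{served} if it contains the vertex selected for the pair of its tee. By \cref{lem:ring}, this has probability $1/2$. The straight at a served stem is hit as well.

\subparagraph{Phase (2): Tracks.}
Delete all tees from $K^*$, and split each cross into two nodes, one for each pair of opposite joints. The resulting graph has $s+2x$ nodes and consists of cycles and paths, which we call \emph{tracks}. We cover them by \emph{tiles}, each of which is a pair of adjacent nodes or a single straight.

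Along a track, the positive endpoint of the traversed joint alternates between left and right. Hence, a cyclic track has an even number $k$ of nodes, and we cover it by $k/2$ tiles.

There are $t/2$ paths. Each starts and ends with a straight, and runs from one stem to another. A path does not meet any ring, so if both of its stems belong to the same ring, then they leave it on the same side. In particular, they belong to different pairs of Phase~(1), and are served independently. We cover a path with $k$ nodes as follows.
\begin{itemize}
\item Let $k$ be odd. With probability $3/4$, some stem is served. We then omit one straight at a served stem and use $(k-1)/2$ tiles. Otherwise, the first straight forms its own tile, and we use $(k+1)/2$ tiles.
\item Let $k$ be even. With probability $1/4$, both stems are served. We then omit both of their straights and use $k/2-1$ tiles. Otherwise, we use $k/2$ tiles.
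\end{itemize}
In both cases, the expected number of tiles is $k/2-1/4$. Over all tracks, it is $(s+2x)/2-t/8$.

\subparagraph{Phase (3): Crosses.}
Each of the two nodes of a cross forms a tile with a straight. The joints of these two tiles are adjacent sides of the cross, so their common vertex hits all quads of both tiles. We select this vertex. For every other tile, we select one vertex common to its quads.

\medskip
The selected vertices form a hitting set. Its expected size is at most
\[ \frac t2+\frac{s+2x}{2}-\frac t8-x=\frac s2+\frac{3t}{8}<\frac{\Phi(K)}4 . \]
Hence, $K$ is not a counterexample, which proves the bound.

The proof yields a recursive algorithm. We treat components separately, apply the reductions of \cref{lem:connected}, detach all fans, and apply the reductions for (R1) and (R2). Each reduction can be found in polynomial time. It leads to smaller systems that together have no more quads than the current one, so the total number of recursive calls is linear. If no reduction applies, we run the three phases. The number of tiles on each track depends on at most two random choices, so these choices can be fixed one at a time without increasing the conditional expectation.
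\end{proof}

\section{Conclusions}
We proved that $\floor{(n+h)/4}$ vertex guards suffice for every orthogonal polygon with $n$ vertices and $h$ holes. For $n\ge7h$, this is the exact worst case, and restricting the guards to $r$-visibility costs nothing.

We did not settle Hoffmann's conjecture in full; the case $h>n/7$ remains open. The best constant in a bound that depends only on $n$ now lies between $2/7$ and $5/16$. It would also be interesting to know whether our bound on the number of guards can be achieved together with a guarantee on their dispersion in the sense of~\cite{offices,rs}.

\end{document}
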